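\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathbf T}
\newcommand{\HH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\mmu}{{\vec\mu}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\title{Stable pairs fixed by subgroups of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pandharipande and Thomas proved that the torus fixed loci of stable
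pairs on a toric $3$-fold are products of $\PP^1$s. For each toric
$3$-fold, we find all closed subgroups of the torus whose fixed loci
are nonsingular. For these subgroups the fixed loci are towers of
$\PP^1$-bundles. On a projective $3$-fold only the full torus
qualifies. For every proper subgroup which contracts a chart to its
origin, the fixed loci of the $2$-leg vertex, with the support curve
held constant, satisfy Murphy's law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Let $X$ be a nonsingular toric $3$-fold over $\C$ with torus $\T$,
and let $P_n(X,\beta)$ be the moduli space of stable pairs
$$\cO_X\stackrel{s}{\to}F,\qquad \chi(F)=n,\quad [F]=\beta .$$
Here $F$ is pure of dimension $1$ with proper support, and the
cokernel of $s$ has finite length \cite{pt1}. By Theorem 1 of
\cite{pt2}, each component of the fixed scheme $P_n(X,\beta)^\T$ is a
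product of $\PP^1$s. That result underlies the localization formula
for the stable pairs vertex.

A specialization of the equivariant parameters corresponds to a
smaller group and a larger fixed scheme. Conjecture 2 of \cite{pt2}
predicts nonsingularity for one such group, the subtorus preserving a
Calabi-Yau form. We decide the question for every $X$ and every
closed subgroup
$$\HH\subset\T,$$
connected or not.

\subsection{Toric geometry}
Throughout, $X$ is the nonsingular toric $3$-fold of a convex
polyhedron $\Delta(X)$ having at least one vertex. The polyhedron may
be unbounded. We exclude $X=\C^3$, which has no compact curves. Every
vertex then lies on a compact edge.

A vertex $\alpha$ has a chart $U_\alpha\cong\C^3$ with coordinates
$x_1,x_2,x_3$. Their weights $e_1,e_2,e_3$ identify the character
lattice of $\T$ with $\Z^3$. A character $w$ therefore has
coordinates $(w_1,w_2,w_3)$ at each vertex. They are the orders of
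the rational function $x^w$ along the three toric divisors through
the vertex. Let
$$\T_w\subset\T$$
be the kernel of $w$. We call $w$ {\em admissible} if at every
vertex, up to sign and permutation of the coordinates, either
\begin{enumerate}
\item[(i)] $w_1,w_2,w_3>0$, or
\item[(ii)] $w_1,w_2>0$, $w_3=0$, and at least one of the three edges
at the vertex is noncompact.
\end{enumerate}

\subsection{Nonsingularity}
A {\em tower} is a variety obtained from a point by finitely many
projectivizations of rank $2$ vector bundles. The point is a tower.

\begin{thm}\label{main}
For a closed subgroup $\HH\subset\T$, the following are equivalent.
\begin{enumerate}
\item[(a)] The scheme $P_n(X,\beta)^\HH$ is nonsingular for all $n$
and $\beta$.
\item[(b)] Every connected component of every $P_n(X,\beta)^\HH$ is a
tower.
\item[(c)] $\HH=\T$, or $\HH=\T_w$ for an admissible character $w$.
\end{enumerate}
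\end{thm}

When $\HH=\T_w$ with $w$ admissible, a component is determined by the
edge partitions and the $\HH$-characters of the cokernel at the
vertices. Its dimension is read from trees attached to these data in
Section \ref{tree}.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(1)] If $x^w$ vanishes along every toric divisor of $X$, the
components of $P_n(X,\beta)^{\T_w}$ are towers.
\item[(2)] If $X$ is projective and $\HH\ne\T$, some
$P_n(X,\beta)^\HH$ is singular.
\item[(3)] If some vertex has three compact edges, $\T$ is the only
subgroup whose fixed components are all products of $\PP^1$s.
\end{enumerate}
\end{cor}

Conjecture 2 of \cite{pt2} is the instance of (1) where all orders of
vanishing equal $1$.

\subsection{Singularities}
A triple of partitions $\mmu$ defines a monomial curve
$C_\mmu\subset\C^3$. Let $\cQ^\HH_\mmu$ be the moduli space of
$\HH$-fixed pairs with support $C_\mmu$ and cokernel at the origin,
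see Section \ref{modN}. In the nonsingular cases, the fixed
components of $P_n(X,\beta)$ are products of components of these
vertex spaces. If $\mmu$ has only two legs, $\cQ^\T_\mmu$ consists of
reduced points. Smaller groups behave in the opposite way.

\begin{thm}\label{murphy}
Let $\HH\neq\T$ contain a $1$-parameter subgroup with positive
weights on $x_1,x_2,x_3$. Then the $2$-leg spaces $\cQ^\HH_\mmu$
satisfy Murphy's law: for every scheme $Z$ of finite type over $\Q$
and every $z\in Z(\C)$, the singularity type of $(Z_\C,z)$ occurs on
one of them.
\end{thm}

Singularity types are the classes of pointed schemes under the
equivalence generated by smooth morphisms \cite{vak}. The group $\HH$
is fixed in Theorem \ref{murphy}, and only $\mmu$ depends on $Z$.
Examples are the scalar subgroup $\C^*$ and every $\T_w$ for which
$w$ has coordinates of both signs. Theorem \ref{murphy} concerns
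pairs with constant support. We do not prove Murphy's law for the
whole of $P_n(X,\beta)^\HH$, where the support may move.

\subsection{Earlier work}
Conjecture 2 is proven in \cite{pt2} for vertices with at most two
legs. The box counting formula for which it was introduced was later
obtained by Jenne, Webb, and Young \cite{jwy}, by combining a
double-dimer identity with the DT/PT correspondence. The vertex
correspondence is now known in $K$-theory \cite{klt}. These arguments
do not determine the fixed schemes.

Liu \cite{liu} describes fixed loci of pairs as quiver Grassmannians.
He finds arbitrary singularities on $4$-folds by placing a Quot
scheme inside a curve with large legs and applying a theorem of
Schmiermann \cite{sch}. Lemma \ref{corner} below uses the same
device. Monavari \cite{mon} identifies the fixed loci of the fiberwise
torus on a local curve with double nested Hilbert schemes. The first
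example in Lemma \ref{hilb} is the basic singular such scheme.

Rank $2$ descriptions of box configurations appear in \cite{gky,jwy}.
Our use of graphs of adjacent lattices follows the point of view of
\cite{fkk}. As in \cite{pay,sch,vak}, the source of the singularities
in Theorem \ref{murphy} is Mn\"ev-Sturmfels universality.

Sections \ref{lat} and \ref{glob} prove the implication
(c)$\Rightarrow$(b) of Theorem \ref{main}, and Section \ref{sing}
proves (a)$\Rightarrow$(c). Theorem \ref{murphy} is proven in Section
\ref{mur}.

\section{Stable pairs with monomial support}

\subsection{Conventions}
Let
$$S=\C[x_1,x_2,x_3]\ \subset\ \LL=\C[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}].$$
We order $\Z^3$ coordinatewise. Let $\Lambda\subset\Z^3$ be the
lattice of characters trivial on $\HH$. An $\HH$-action on a module
is a grading by $\Z^3/\Lambda$.

Stable pairs have a fine moduli space and no automorphisms. An
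$R$-point of $P_n(X,\beta)^\HH$ is therefore an $\HH$-equivariant flat
family $(F_R,s_R)$ with invariant section. We use the following
standard fact over an Artin local ring $(R,\m)$: a map of flat modules
which is injective modulo $\m$ is injective and has flat cokernel.

\subsection{Module $N$}\label{modN}
Let $\mmu=(\mu^1,\mu^2,\mu^3)$. Let $\I_i\subset S$ be the monomial
ideal of the $x_i$-axis thickened by $\mu^i$. The curve $C_\mmu$ has
ideal $\I_1\cap\I_2\cap\I_3$. The weights of
$$M_i=(S/\I_i)[x_i^{-1}]$$
form a doubly infinite cylinder $\Cyl_i\subset\Z^3$. Set
$$M=M_1\oplus M_2\oplus M_3,\qquad N=M/S\cdot(1,1,1)=M/\cO_{C_\mmu}.$$
By Proposition 1 and Section 2.4 of \cite{pt2}, pairs on $\C^3$ with
support $C_\mmu$ and cokernel at the origin correspond to finite
length submodules $Q\subset N$. The sheaf $F$ is the preimage of $Q$
in $M$.

If $\Lambda$ contains no nonzero multiple of any $e_i$, the
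$\HH$-weight spaces of $N$ are finite dimensional. For a finitely
supported function $h:\Z^3/\Lambda\to\Z_{\geq0}$, the graded
submodules of $N$ with Hilbert function $h$ then form a closed
subscheme $\cQ^\HH_{\mmu,h}$ of a product of Grassmannians. We define
$$\cQ^\HH_\mmu=\bigsqcup_h\cQ^\HH_{\mmu,h}.$$

If $\{i,j,k\}=\{1,2,3\}$ and $\mu^k=\emptyset$, the difference of the
two components of $M$ gives an isomorphism
\begin{equation}\label{rank1}
N\cong\frac{S[x_i^{-1}]+S[x_j^{-1}]}{\I_i[x_i^{-1}]+\I_j[x_j^{-1}]}
\end{equation}
with a quotient of monomial submodules of $\LL$.

\subsection{Constant support}
Let $C\subset X$ be a compact $\T$-invariant Cohen-Macaulay curve. It
determines a module $N_\alpha$ at each vertex. Invariant submodules
\begin{equation}\label{subs}
Q_\alpha\subset N_\alpha\otimes R,
\end{equation}
finite over $R$ and with flat quotients, define an equivariant flat
family of pairs: glue their preimages in $M_\alpha\otimes R$ to
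$\cO_C\otimes R$.

Conversely, let $(F,s)$ be an $\HH$-fixed pair with support $C$ and
cokernel supported at the vertices. Let $(F_R,s_R)$ be an equivariant
deformation over an Artin local $\C$-algebra. We say the deformation
has {\em constant support} on an open set if $\I_C\cdot s_R=0$ there.
For an edge $e$, let $U_e\cong\C^*\times\C^2$ be the corresponding
toric chart.

\begin{lem}\label{const}
\begin{enumerate}
\item[(1)] If $U$ is a $\T$-invariant affine open set and
$\Hom_U(\I_C,F)^\HH=0$, the support is constant on $U$.
\item[(2)] If the support is constant on every $U_e$, the deformation
comes from a unique collection \eqref{subs}.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f\mapsto fs_R$ is an invariant element of
$\Hom_U(\I_C,F_R)$. Since $F_R$ has an equivariant filtration with
quotients $F$, we obtain (1).

In (2), the section gives a surjection $\cO_C\otimes R\to F_R$ away
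from the vertices, which is an isomorphism by flatness. Restriction
from $U_\alpha$ to $U_\alpha\setminus\{0\}$ is then a map
$$F_R(U_\alpha)\to M_\alpha\otimes R.$$
It is injective modulo $\m$ by purity, so it is injective with flat
cokernel. We take $Q_\alpha$ to be the image in $N_\alpha\otimes R$.
\end{proof}

\subsection{Corners}\label{corners}
The following observation supplies our $3$-leg examples.

\begin{lem}\label{corner}
Let $\HH=\T_w$, where $w$ has at least two nonzero coordinates. Fix a
Hilbert function of total length $\ell$, and let $\mu^1,\mu^2,\mu^3$
be $p\times p$ squares with $p>\ell$. The scheme of graded quotients
of $S^{\oplus2}$ with this Hilbert function is $\T$-equivariantly
isomorphic to some $\cQ^\HH_{\mmu,h}$. The corresponding submodules
of $N$ lie in the weights $[p-\ell,p-1]^3$.
\end{lem}

\begin{proof}
Each $e_i$ has infinite order modulo $w$. Hence a family of graded
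modules of length $\ell$ is annihilated by
$x_1^\ell,x_2^\ell,x_3^\ell$. The module $N$ has multiplicity $2$ on
the cube $[0,p-1]^3$ and multiplicity $1$ on the negative parts of
the cylinders. It has no other weights. Multiplication by $x_i^\ell$
is injective on the negative part of $\Cyl_i$. The annihilator of
$(x_1^\ell,x_2^\ell,x_3^\ell)$ in $N$ is therefore the part with
weights in $[p-\ell,p-1]^3$. Up to a shift, its dual is
$(S/(x_1^\ell,x_2^\ell,x_3^\ell))^{\oplus2}$.
\end{proof}

For $w\geq0$, examples can be constructed with $w_i\in\{0,1\}$ and
then extended. Set $y_i=x_i^{\max(w_i,1)}$. The ring $S$ is free over
$S'=\C[y_1,y_2,y_3]$ on monomials $x^r$, and the $\HH$-weight of
$x^ry^d$ determines $r$. A graded submodule of $S^{\oplus2}$ thus has
the form $\bigoplus_r x^rK_r$, with $K_r\subset K_{r'}$ for
$r\leq r'$. If the Hilbert function of the quotient is that of a
module extended from $S'$, the $K_r$ have equal colengths and
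coincide. For such Hilbert functions we may work over $S'$.

\section{Lattices}\label{lat}

\subsection{Three legs}\label{three}
Our main positive result concerns a single vertex.

\begin{prop}\label{tower}
Let $\HH=\T_w$ with $w_1,w_2,w_3>0$. Every nonempty
$\cQ^\HH_{\mmu,h}$ is a tower.
\end{prop}

We first rewrite $N$. Let $V=\C^3/\C\cdot(1,1,1)$, and let
$\mathsf v_1,\mathsf v_2,\mathsf v_3\in V$ be the images of the
standard basis. Define submodules $\cB\subset\cA\subset V\otimes\LL$ by
$$\cA=\sum_i S[x_i^{-1}]\,\mathsf v_i,\qquad
\cB=\sum_i\I_i[x_i^{-1}]\,\mathsf v_i .$$
The kernel of $\bigoplus_iS[x_i^{-1}]\to\cA$ is $S\cdot(1,1,1)$, so
$$N=\cA/\cB .$$
The part of $\cA$ of $\T$-weight $d$ is $V$ if $d\geq0$, is
$\C\mathsf v_i$ if $d_i$ is the only negative coordinate, and
vanishes otherwise.

Let $u=x^w$, let $R$ be a $\C$-algebra, and let $V_R=V\otimes R$. A
{\em lattice} is an $R[u]$-module $L$ with
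$$u^kV_R[u]\subset L\subset u^{-k}V_R[u]$$
for some $k$, such that $u^{-k}V_R[u]/L$ is projective over $R$. Its
volume is
$$\vol L=\operatorname{rk}\,(L/u^kV_R[u])-2k.$$
Nested lattices of equal volume coincide, and
$\vol(u^{-1}L)=\vol L+2$.

The $\HH$-weight space of $V_R\otimes\LL$ indexed by the class of
$d\in\Z^3$ is $x^d\,V_R[u^{\pm1}]$. Write the corresponding weight
spaces of $\cA\otimes R$ and $\cB\otimes R$ as $x^dA_d$ and $x^dB_d$.
Both $A_d$ and $B_d$ are lattices. Indeed, for $k\gg0$, the weight
$d+kw$ is positive and outside the cylinders, while $d-kw$ is
negative. For every $k\geq0$,
\begin{equation}\label{sumcap}
B_d=\sum_iB_{d-ke_i},\qquad A_d=\bigcap_iA_{d+ke_i}.
\end{equation}
The first equality holds since the $i^{th}$ summand of $\cB$ is
divisible by $x_i$. The second follows from the list of weight spaces
of $\cA$.

Choose $\rho$ so large that $h$ vanishes on
$$\Omega=\{\,d\in\Z^3\ |\ d_i/w_i-d_j/w_j>\rho\ \text{ for some }i,j\,\}.$$
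The set $\Omega$ is invariant under translation by $w$, and its
complement is finite modulo $w$. It is a union of six half spaces
$\Omega_{ij}$, each connected by unit steps. Since $\Omega_{ij}$ meets
$\Omega_{ik}$ and $\Omega_{kj}$, the union is also connected by unit
steps. Let
$$\nu(d)=\vol B_d+h(d).$$

\begin{lem}\label{latt}
The $R$-points of $\cQ^\HH_{\mmu,h}$ are the collections of lattices
$(L_d)_{d\in\Z^3}$ with $\vol L_d=\nu(d)$ which satisfy
\begin{align}
L_d\subset L_{d'}\subset u^{-1}L_d &\qquad\text{for } d\leq d'\leq d+w,
\label{adj}\\
L_d=B_d&\qquad\text{for } d\in\Omega.\label{bdry}
\end{align}
\end{lem}

\begin{proof}
Write the weight spaces of the preimage of $Q$ in $\cA\otimes R$ as
$x^dL_d$. An $R$-point is then the same as a collection of lattices
of volumes $\nu(d)$ with
$$L_d\subset L_{d+e_i},\qquad L_{d+w}=u^{-1}L_d,\qquad
B_d\subset L_d\subset A_d .$$
Since $\nu(d+w)=\nu(d)+2$, the first two conditions are equivalent to
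\eqref{adj}. The third implies \eqref{bdry}. Conversely, assume
\eqref{adj} and \eqref{bdry}. For $k\gg0$ we have
$d\pm ke_i\in\Omega$, so
$$B_{d-ke_i}=L_{d-ke_i}\subset L_d\subset L_{d+ke_i}
=B_{d+ke_i}\subset A_{d+ke_i}.$$
Now \eqref{sumcap} gives $B_d\subset L_d\subset A_d$.
\end{proof}

\subsection{The tree}\label{tree}
Let $G$ be the graph on $\Z^3$ which joins distinct $d$ and $d'$ when
$d\leq d'\leq d+w$. Call $d$ even or odd according to the parity of
$\nu(d)$. Contract every edge of $G$ whose ends have the same parity,
and merge parallel edges. Let $\Gamma$ be the resulting bipartite
graph.

\begin{lem}\label{istree}
$\Gamma$ is a tree.
\end{lem}

\begin{proof}
We claim the cycles of $G$ are generated by triangles. Modulo
triangles, an edge from $d$ to $d'$ equals a monotone path of unit
steps. Cycles of unit steps are generated by unit squares. Finally,
since
$$e_i+e_j\leq w\qquad (i\neq j),$$
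a diagonal of each unit square belongs to $G$ and divides the square
into two triangles.

Two vertices of any triangle have the same parity, so the triangle
maps to the zero cycle of $\Gamma$. The preimage of each vertex of
$\Gamma$ is connected, so every cycle of $\Gamma$ lifts to $G$. Hence
the connected graph $\Gamma$ has no cycles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Since $\cQ^\HH_{\mmu,h}$ is nonempty, $\nu(d')-\nu(d)\in\{0,1,2\}$
whenever $d\leq d'\leq d+w$. The normalized lattice
$$\widetilde L_d=u^{\lfloor\nu(d)/2\rfloor}L_d$$
has volume $0$ for even $d$ and volume $1$ for odd $d$. On an edge of
$G$ with ends of equal parity, \eqref{adj} says
$\widetilde L_d=\widetilde L_{d'}$. On any other edge, whichever end
is larger, \eqref{adj} says
\begin{equation}\label{nbr}
\widetilde L_{\rm even}\subset\widetilde L_{\rm odd}\subset
u^{-1}\widetilde L_{\rm even}.
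\end{equation}

The image $\Gamma_0\subset\Gamma$ of $\Omega$ is connected. Since $d$
and $d+w$ have the same image, only finitely many vertices of $\Gamma$
lie outside $\Gamma_0$. By Lemma \ref{latt}, an $R$-point assigns a
normalized lattice to each vertex of $\Gamma$, subject to \eqref{nbr}
on the edges, with prescribed constant values on $\Gamma_0$. The
prescribed values are consistent since the scheme is nonempty.

List the remaining vertices in order of distance from $\Gamma_0$. By
Lemma \ref{istree}, each has exactly one neighbor among $\Gamma_0$
and the earlier vertices. Let $\widetilde L$ be the lattice at that
neighbor. A solution of \eqref{nbr} at the new vertex is precisely a
line subbundle of the rank $2$ bundle
$u^{-1}\widetilde L/\widetilde L$ or $\widetilde L/u\widetilde L$,
according to parity. Thus $\cQ^\HH_{\mmu,h}$ is a tower, with one
step for each vertex outside $\Gamma_0$.
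\end{proof}

\subsection{Two legs}
For at most two legs, a coordinate of $w$ may vanish.

\begin{prop}\label{points}
Let $\HH=\T_w$ with $w_1,w_2>0$ and $w_3=0$. If any one of the three
partitions is empty, every nonempty $\cQ^\HH_{\mmu,h}$ is a reduced
point.
\end{prop}

\begin{proof}
Define $B_d\subset L_d\subset A_d\subset R[u^{\pm1}]$ as before, now
using the presentation \eqref{rank1}. For each value of $d_3$, either
all the $A_d$ vanish, or all the $A_d$ and $B_d$ are lattices of rank
$1$. In the second case,
$$L_d\subset L_{d+e_1}\subset L_{d+w}=u^{-1}L_d,$$
and $u^{-1}L_d/L_d$ has rank $1$. So $L_{d+e_1}$ equals $L_d$ or
$u^{-1}L_d$, as dictated by $h$. Since $L_{d+ke_1}=B_{d+ke_1}$ for
$k\gg0$, there is just one $R$-point for every $R$.
\end{proof}

\subsection{Example}\label{hirz}
The towers need not be products. Let $w=(1,1,1)$. Consider graded
quotients of $V\otimes S$ of dimension $2$ in the trivial weight,
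dimension $1$ in the six weights of the $x_i$ and the $x_ix_j$ with
$i\neq j$, and dimension $0$ elsewhere. The kernel has weight spaces
$L_0$, $x_iL_i$, and $x_ix_jL_{ij}$ for sublattices of $V[u]$. The
inclusions $L_i\subset L_{ij}$ force the last six lattices to equal a
single lattice $L$. The remaining conditions are
$$uV[u]\subset L\subset V[u],\qquad uL\subset L_0\subset L .$$
The lattice $L$ moves in $\PP(V)$, and
$L/uL\cong\cO(-1)\oplus\cO(1)$. We obtain the Hirzebruch surface
$\mathbb F_2$. By Section \ref{corners}, $\mathbb F_2$ is a component
of a $3$-leg space $\cQ^{\T_w}_\mmu$ for every $w$ with positive
coordinates.

\section{Local to global}\label{glob}

Throughout the section, $\HH=\T_w$ for an admissible $w$. At each
vertex we choose the sign for which $w\geq0$, and write $u=x^w$.

\subsection{Fixed points}
\begin{lem}\label{supp}
An $\HH$-fixed stable pair has $\T$-invariant support $C$, and its
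cokernel is supported at the vertices.
\end{lem}

\begin{proof}
At least two coordinates of $w$ are nonzero at each vertex. Hence the
identity component $\HH^0$ fixes only the vertices, which proves the
second claim.

Each irreducible component of $C$ is the closure of an $\HH^0$-orbit
and, being proper, passes through a vertex $\alpha$. The invariant
function $u$ on $U_\alpha$ vanishes on the component. So the component
lies in a plane $x_i=0$ with $w_i>0$. The complement of the axes in
such a plane is a single $\HH^0$-orbit, so the component is an edge.

On any chart $U_\alpha$, the function $u$ vanishes on the three axes
and is therefore nilpotent on $C$. An $\HH$-homogeneous element of $S$
has the form $x^df(u)$ with $d\geq0$ and $f(0)\neq0$. Since $f(u)$ is
a unit on $C$, the ideal of $C$ is monomial.
\end{proof}

\subsection{Edges}
\begin{lem}\label{edges}
Every equivariant deformation $(F_R,s_R)$ of an $\HH$-fixed pair over
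an Artin local $\C$-algebra has constant support on every $U_e$.
\end{lem}

\begin{proof}
If $e$ is noncompact, $F_R$ vanishes on $U_e$. Let $e$ be a compact
edge along the $x_1$-axis with cross-section ideal
$I\subset\C[x_2,x_3]$. Then
$$\Hom_{U_e}(\I_C,F)=\C[x_1^{\pm1}]\otimes\Hom(I,\C[x_2,x_3]/I).$$
The weights of the second factor are $(-l-1,a)$ and $(l,-a-1)$, where
$a,l\geq0$ are the arm and leg lengths of the boxes
\cite[Chapter 5]{nak}. If $w_2,w_3>0$, none is a multiple of
$(w_2,w_3)$, and Lemma \ref{const}(1) applies.

Otherwise, $e$ lies in a toric divisor $D$ along which $x^w$ has
order $0$. Every vertex of $D$ is of type (ii), with $D=\{x_3=0\}$.
The restriction of $x^w$ to $D$ has orders of the same sign on any two
adjacent edges, and therefore on all edges. So $D$ is not proper, and
its edges form a chain with noncompact ends. It suffices to prove, at
each vertex of $D$, that the support is constant on $\{x_1\neq0\}$ if
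and only if it is constant on $\{x_2\neq0\}$.

Since $w_3=0$, the group $\HH$ contains the scaling of $x_3$. On
$U_\alpha$ we may decompose $F_R=\bigoplus_kF_k$ by degree in $x_3$.
Each $F_k$ is an $R$-flat, finitely generated $R[x_1,x_2]$-module.
Away from the origin of the plane, $F_k$ vanishes for $k<0$. For
$k\geq0$ it is generated there by $x_3^ks_R$, and is the structure
sheaf of a relative Cartier divisor $D_k$ deforming some
$\{x_1^px_2^q=0\}$.

By flatness, $F_k$ is perfect on the whole plane. Its determinant is
trivial and restricts to $\cO(D_k)$ on the punctured
plane.\footnote{Determinants are used similarly for stable pairs on
surfaces in Appendix B of \cite{pt3}.} Hence $D_k$ is defined by a
single function, which extends to $f\in R[x_1,x_2]$. The ideal $(f)$
is $\HH$-invariant. By Nakayama's lemma, we may replace $f$ by a
homogeneous component:
$$f=x_1^px_2^q\,g(u),\qquad g\in R[u^{\pm1}],\quad g\equiv1\bmod\m .$$
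Since $w_2>0$, the divisor $D_k$ is constant on $\{x_1\neq0\}$ exactly
when $g\in R[u]$. Since $w_1>0$, the same condition characterizes
constancy on $\{x_2\neq0\}$.
\end{proof}

\subsection{Sufficiency}\label{suff}
The families \eqref{subs} define a morphism
\begin{equation}\label{iso}
\bigsqcup_C\ \prod_\alpha\cQ^\HH_{\mmu_\alpha}\ \longrightarrow\
\bigsqcup_{n,\beta}P_n(X,\beta)^\HH,
\end{equation}
where $C$ runs over the compact $\T$-invariant Cohen-Macaulay curves.
By Lemma \ref{supp}, the morphism is bijective on closed points. By
Lemmas \ref{const} and \ref{edges}, it is bijective on points with
values in Artin local rings, hence \'etale. So \eqref{iso} is an
isomorphism.

Proposition \ref{tower} applies at vertices of type (i). At a vertex
of type (ii) the noncompact edge carries the empty partition, so
Proposition \ref{points} applies. A product of towers is a tower.
Together with Theorem 1 of \cite{pt2} for $\HH=\T$, we have proven
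(c)$\Rightarrow$(b).

\section{Singular fixed loci}\label{sing}

Let $\HH=\T_w$, where $w\neq0$ is not admissible. At some vertex
$\alpha$, up to sign and permutation, one of the following holds:
\begin{enumerate}
\item[(A)] $w=(a,0,0)$ with $a>0$,
\item[(B)] $w=(a,b,-c)$ with $a,c>0$ and $b\geq0$,
\item[(C)] $w=(a,b,0)$ with $a,b>0$, and all three edges are compact.
\end{enumerate}
We find a singular point of some $P_n(X,\beta)^\HH$ in each case.

\subsection{Hilbert schemes of points}
\begin{lem}\label{hilb}
In cases {\rm(A)} and {\rm(B)}, some $\Hilb^\ell(\C^3)^\HH$ is
singular at a monomial ideal.
\end{lem}

\begin{proof}
We exhibit two irreducible components through a monomial ideal.

In case (A), let $u=x_1^a$. The ideals
$$\big(\,g(u),\ (u-\lambda)x_2,\ (u-\lambda')x_3,\ x_2^2,\ x_2x_3,\
x_3^2\,\big),\qquad g(\lambda)=g(\lambda')=0,$$
with $g$ monic and quadratic, are all the graded ideals with a certain
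Hilbert function. The components $g=(u-\lambda)(u-\lambda')$ and
$\lambda=\lambda'$ meet at $g=u^2$.

In case (B), we start in the standard graded ring $E=\C[y,z]$.
Consider homogeneous ideals $J'\subset J''\subset E$ whose quotients
have Hilbert functions
$$(1,2,2,1,1,0,\ldots)\quad\text{and}\quad(1,1,1,0,\ldots).$$
Then $J''=(f)+E_{\geq3}$ for a linear form $f$, and $J'_2$ is spanned
by a quadric $g$. Some linear form $f'$ annihilates $(E/J')_3$. Hence
$J'_4=f'E_3$, which implies $J'_3=f'E_2$ and $f'\,|\,g$. The nested
pairs thus correspond to triples $(f,f',g)$, up to scalars, with
$f\,|\,g$ and $f'\,|\,g$. The two surfaces $g=ff'$ and $f=f'$ are the
components. They meet at $(y,y,y^2)$.

We now transfer the example to $S$. The $\HH$-weight of
$$x_1^{ai+r}\,x_2^{j}\,x_3^{ck+r'},\qquad 0\leq r<a,\quad 0\leq r'<c,$$
is equivalent to the data $(r,r',t,m)$ with $t=i+k$ and $m=j+bk$.
Sending the monomial to $y^iz^k$ embeds each weight space in $E_t$.
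The embedding is onto if $m\geq bt$. The variables act as follows:
\begin{enumerate}
\item[$\bullet$] $x_2$ raises $m$ by $1$ and acts as the identity.
\item[$\bullet$] $x_1$ raises $r$ and acts as the identity, unless
$r=a-1$. Then it resets $r$ to $0$ and multiplies by $y$.
\item[$\bullet$] $x_3$ raises $r'$ and acts as the identity, unless
$r'=c-1$. Then it resets $r'$ to $0$, raises $m$ by $b$, and
multiplies by $z$.
\end{enumerate}
Let $J\subset S$ contain all weight spaces with $t\geq5$. For
$t\leq4$, let its weight spaces be
$$0,\qquad J'_t,\qquad J''_t,\qquad E_t$$
in the respective ranges
$$m<4b,\qquad 4b\leq m\leq5b,\qquad 5b+1\leq m\leq6b+1,\qquad m>6b+1.$$
Then $J$ is an ideal of finite colength. Conversely, take any graded
ideal with the Hilbert function of $J$. The identity maps force its
weight spaces to depend only on $t$ within each of the two middle
ranges. Each range contains two values of $m$ differing by $b$, so we
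recover nested ideals $J'\subset J''$ of $E$. This open and closed
part of $\Hilb^\ell(\C^3)^\HH$ therefore has the two components found
above.
\end{proof}

\subsection{One leg}
\begin{prop}\label{oneleg}
Let $\HH=\T_w$. If $\Hilb^\ell(U_\alpha)^\HH$ is singular at a
monomial ideal $J$, then some $P_n(X,\beta)^\HH$ is singular.
\end{prop}

\begin{proof}
There is a surjection $R'\to R$ of Artin local $\C$-algebras and a
graded deformation $J_R\subset S\otimes R$ of $J$ which does not lift
to $R'$. Number the coordinates so the $x_1$-axis is a compact edge.
Let $C$ be its thickening by the ideal $(x_2^p,x_3^p)$, where $p$ is
so large that all $x_i^p$ lie in $J_R$.

The graded dual of $N_\alpha$ is $S/(x_2^p,x_3^p)$, with generator
dual to the monomial of weight $(-1,p-1,p-1)$. The submodule
$$Q_R=\Hom_R\big((S\otimes R)/J_R,\,R\big)\subset N_\alpha\otimes R,$$
together with $0$ at the other vertices, defines an $R$-point of some
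$P_n(X,\beta)^\HH$. We show it does not lift to $R'$.

The $\T$-weights of $Q=Q_R\otimes_R\C$ are $(-1,p-1,p-1)-d$, where
$x^d$ runs over the finitely many monomials outside $J$. Such a weight
differs from that of $x_2^p$ by
$$(-1-d_1,\ -1-d_2,\ p-1-d_3).$$
If the difference is $kw$, the first coordinate bounds $k$, and the
third then bounds $p$. The same holds for $x_3^p$. For $p$ large, the
$\HH$-weights of $x_2^p$ and $x_3^p$ therefore do not occur in $Q$.

Suppose $(F',s')$ is an equivariant lift to $R'$. We restrict to
$U_\alpha$ and let $Q'$ be the cokernel of $s'$. In the two weights
above, $s':S\otimes R'\to F'$ is surjective by Nakayama's lemma. Since
$F'$ is flat, $x_2^p$ and $x_3^p$ lift to elements $f_2,f_3$ of the
kernel. As they lift a regular sequence, $(S\otimes R')/(f_2,f_3)$ is
flat. Its map to $F'$ is injective on the closed fiber, so $Q'$ is
flat.

Now $\Hom_{R'}(Q',R')$ is a flat graded lift of the cyclic module
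$(S\otimes R)/J_R$. A homogeneous lift of the generator presents it as
$(S\otimes R')/J_{R'}$ for a graded lift $J_{R'}$ of $J_R$. This
contradicts the choice of $J_R$.
\end{proof}

\subsection{Three legs}
\begin{prop}\label{threeleg}
In case {\rm(C)}, some $P_n(X,\beta)^\HH$ is singular.
\end{prop}

\begin{proof}
We first find a singular scheme of graded quotients of $V\otimes S$.
By Section \ref{corners}, we may take $w=(1,1,0)$ and $u=x_1x_2$ for
this step. Let the quotient have dimensions $2,1,1,1$ in the weights
of $1,x_1,x_2,x_3$, and dimension $0$ elsewhere. The kernel has weight
spaces $L_0$ and $x_iL_i$ for submodules of $V[u]$ of colengths $2$
and $1$. The conditions for an $S$-submodule are
$$uV[u]\subset L_i,\quad L_0\subset L_i\quad(i=1,2,3),\qquad
uL_1+uL_2\subset L_0 .$$
Each $L_i$ with $i>0$ is a point of $\PP(V)$. If two of them differ,
their intersection is $uV[u]$ and equals $L_0$. So there are two
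components. The first is $(\PP^1)^3$, where $L_0=uV[u]$. The second is
the surface where $L_1=L_2=L_3$ and $uL_1\subset L_0\subset L_1$. They
meet along the diagonal of $(\PP^1)^3$, whose points are $\T$-fixed.

Return to $w=(a,b,0)$. By Lemma \ref{corner}, we have a $\T$-fixed
singular point $Q$ of $\cQ^\HH_\mmu$ for the curve
$$\I_C=(x_1^px_2^p,\ x_1^px_3^p,\ x_2^px_3^p),$$
and all weights of $Q$ have positive coordinates. Let $(F,s)$ be the
pair on $X$ with cokernel $Q$ at $\alpha$ and no other cokernel. By
Lemma \ref{const}, its equivariant deformations are those of $Q$
provided
$$\Hom_{U_\alpha}(\I_C,F)^\HH=0 .$$

Let $\phi:\I_C\to F$ have $\T$-weight $kw$. The weight
$(ka,p+kb,p)$ of $\phi(x_2^px_3^p)$ lies in none of the cylinders, so
$\phi(x_2^px_3^p)=0$. Similarly $\phi(x_1^px_3^p)=0$. Hence
$\phi(x_1^px_2^p)$ is annihilated by $x_3^p$. Its weight
$(p+ka,p+kb,0)$ does not occur in $Q$, so it lies in $\cO_C$. For
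$k\geq0$ the weight does not occur in $\cO_C$ either. For $k<0$, a
monomial of this weight lies in $\Cyl_3$ and is not annihilated by
$x_3^p$. Thus $\phi=0$.
\end{proof}

\subsection{Theorem \ref{main}}
We proved (c)$\Rightarrow$(b) in Section \ref{suff}, and
(b)$\Rightarrow$(a) is clear. Assume (a), and let $w\in\Lambda$ be
nonzero. Since $\HH\subset\T_w$,
$$P_n(X,\beta)^{\T_w}=\big(P_n(X,\beta)^\HH\big)^{\T_w}.$$
The fixed scheme of a diagonalizable group on a nonsingular scheme is
nonsingular \cite{iv}. By Lemma \ref{hilb} and Propositions
\ref{oneleg} and \ref{threeleg}, $w$ is admissible.

If $\Lambda$ had rank at least $2$, it would contain a nonzero $w$
with $w_1+w_2+w_3=0$ at a given vertex. Such a $w$ is not admissible.
So $\Lambda=0$ or $\Lambda=\Z w$ with $w$ admissible, which is (c).
\qed

\medskip
Part (1) of Corollary \ref{cor} is immediate. If $X$ is projective, an
admissible $w$ is of type (i) at every vertex. The function $x^w$
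would then have orders of one sign along all toric divisors, which is
impossible. Part (2) follows. For (3), we need only consider
$\HH=\T_w$ with $w$ admissible. A vertex with three compact edges is of
type (i), so $\mathbb F_2$ is a fixed component by Section \ref{hirz}
and \eqref{iso}.

\section{Murphy's law}\label{mur}

\subsection{Incidence schemes}
An incidence scheme parameterizes distinct points $p_1,\ldots,p_r$ and
distinct lines $l_1,\ldots,l_m$ in $\PP^2$, with $p_i\in l_j$ or
$p_i\notin l_j$ prescribed for each pair. The first four points are the
standard frame, each line contains at least three of the points, and
any two lines meet at one of the points. By Mn\"ev-Sturmfels
universality in the form proven in \cite{lv}, every singularity type of
finite type over $\Z$ occurs on an incidence scheme.

Fix an incidence scheme with a complex point, and let
$$P_j=\{\,i\ |\ p_i\in l_j\,\}.$$
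Let $Y\subset\operatorname{Gr}(3,\C^r)$ be the locally closed subscheme
of subspaces $W$ on which the $r$ coordinate functions are pairwise
independent, and for which the $3\times3$ minors of each projection
$W\to\C^{P_j}$ vanish.

A basis of $W$ turns the coordinate functions into $r$ vectors in
$\C^3$. The frame bundle of $Y$ is thus a $(\C^*)^r$-torsor over the
scheme of distinct points $p_i$ for which each $P_j$ is collinear. A
line is determined by two of its points, so the latter scheme contains
the product of $\operatorname{PGL}_3$ and the incidence scheme as an
open set. To prove Theorem \ref{murphy}, it suffices to construct an
\'etale morphism
$$Y\to\cQ^\HH_\mmu .$$

\subsection{The curve}
The given $1$-parameter subgroup is a linear function
$\delta:\Z^3\to\Z$ which vanishes on $\Lambda$ and is positive on the
$e_i$. Since $\Lambda\neq0$, after permuting coordinates we can find
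$$w=(a,b,-c)\in\Lambda,\qquad a,c>0,\quad b\geq0 .$$
Let $v_0=0$ and $v_j=(-j,0,q+j)$ for $1\leq j\leq m$, where $q>0$ is so
large that $\delta(v_j)>0$. Let $D=\delta(m,0,q+m)$. Define monomial
submodules of $\LL$ by
$$J_i=S+\sum_{j\,:\ i\notin P_j}S\,x^{v_j},\qquad 1\leq i\leq r.$$
Let $\overline{\LL}$ be the quotient of $\LL$ by the span of the
monomials with $\delta>D$, and let
$$\Theta\subset\C^r\otimes\overline{\LL}$$
be the image of $\bigoplus_iJ_i$. It has finite length.

\begin{lem}\label{window}
For some $\mmu$ with $\mu^3=\emptyset$, the scheme of $\HH$-invariant
submodules of $\Theta$ is an open and closed subscheme of
$\cQ^\HH_\mmu$.
\end{lem}

\begin{proof}
Choose $k\gg0$, and then $o\in\Z^3$ with sufficiently large
coordinates. Define {\em corners}
$$c_{ij}=o+ikw-v_j,\qquad 1\leq i\leq r,\quad
j=0\ \text{ or }\ i\notin P_j .$$
As $(i,j)$ increases lexicographically, the first two coordinates of
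$c_{ij}$ weakly increase and the third decreases. Let $\mu^1$ and
$\mu^2$ be the smallest partitions whose cylinders contain all the
corners.

We claim $\Cyl_1\cap\Cyl_2$ consists of the $d\geq0$ lying below some
corner. Indeed, if $(d_2,d_3)$ is bounded by one corner and $(d_1,d_3)$
by another, the later of the two bounds $d$. The other weights of $N$,
in the negative parts of the cylinders, also lie below corners.

Let $N'\subset N$ be the submodule spanned by the weights with
$\delta(d)\geq\delta(o)-D$. It is a sum of full $\HH$-weight spaces of
$N$. Its invariant submodules therefore form an open and closed part of
$\cQ^\HH_\mmu$.

The $d\leq c_{ij}$ with $\delta(d)\geq\delta(o)-D$ lie within a distance
of $o+ikw$ which is bounded independently of $k$ and $o$. By our
choices, they are all nonnegative, and the sets obtained for different
$i$ are disjoint. By \eqref{rank1}, the dual of $N'$ is the direct sum
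of the images of the $J_i$ in $\overline{\LL}$, with weights shifted by
$-o-ikw$. These shifts agree modulo $\Lambda$. So the dual of $N'$ is
$\Theta$, up to a character of $\HH$. Taking annihilators completes the
proof.
\end{proof}

\subsection{Theorem \ref{murphy}}
We have
$$\Theta=\bigoplus_{\delta(d)\leq D}\C^{I(d)}x^d,\qquad
I(d)=\{\,i\ |\ x^d\in J_i\,\}.$$
The complement $I(d)^c$ is empty if $d\geq0$. Otherwise it is the
intersection of the $P_j$ with $v_j\leq d$. In that case it is the whole
index set, a single $P_j$, or a set with at most one element. Also
$I(v_j)^c=P_j$, since $v_1,\ldots,v_m$ are pairwise incomparable.

Over $Y$, each projection $W\to\C^{I(d)^c}$ therefore has locally free
cokernel. The kernels form a flat family of invariant submodules
$$K(W)=\bigoplus_d\big(W\cap\C^{I(d)}\big)\,x^d\ \subset\ \Theta .$$
By Lemma \ref{window}, we obtain a morphism $Y\to\cQ^\HH_\mmu$. The
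following result shows the morphism is \'etale, and so completes the
proof of Theorem \ref{murphy}.

\begin{prop}
Let $W\in Y(\C)$, and let $R$ be an Artin local $\C$-algebra. Every
$\HH$-invariant deformation $K_R\subset\Theta\otimes R$ of $K(W)$ equals
$K(W_R)$ for a unique $W_R\in Y(R)$.
\end{prop}

\begin{proof}
The part of $\Theta$ with $\delta=0$ is $\C^r$. We must take $W_R$ to be
the corresponding part of $K_R$. Consider the natural map
$$\phi:K_R\to(R^r/W_R)\otimes\overline{\LL},$$
which annihilates $W_R$. We claim $\phi=0$.

Suppose $\phi$ vanishes modulo $\m^t$ for some $t\geq0$. It then induces
a $\delta$-graded $S$-linear map
$$\overline\phi:K(W)\to(\m^t/\m^{t+1})\otimes(\C^r/W)\otimes\overline{\LL}$$
which annihilates $S\cdot W$. If $d\not\geq0$ and $I(d)\neq\emptyset$,
then $I(d)=I(d')$, where $d'\leq d$ is the least upper bound of the
$v_j\leq d$. So $K(W)$ is generated by $W$ and by elements $g$ of
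weights
$$d'=(-j,0,q+j'),\qquad 1\leq j\leq j'\leq m .$$
For such $g$ we have $x_1^mg\in S\cdot W$, hence
$x_1^m\,\overline\phi(g)=0$. Since $\delta(d'+me_1)\leq D$,
multiplication by $x_1^m$ is injective on $\overline{\LL}$ in degree
$\delta(d')$. Thus $\overline\phi=0$, and the claim follows by induction
on $t$.

The vanishing of $\phi$ means
\begin{equation}\label{incl}
K_R\ \subset\ \bigoplus_d\big(W_R\cap R^{I(d)}\big)\,x^d .
\end{equation}
In suitable bases, the projection $W_R\to R^{I(d)^c}$ is the direct sum
of an identity matrix and a matrix $A$ with entries in $\m$. Its kernel
has length at most
$$\operatorname{length}(R)\cdot\dim\big(W\cap\C^{I(d)}\big),$$
with equality only if $A=0$. By flatness, the sum of these bounds over
$d$ is the length of $K_R$. Hence \eqref{incl} is an equality, and $A=0$
for every $d$. For $d=v_j$, we conclude that the $3\times3$ minors of
$W_R\to R^{P_j}$ vanish. Therefore $W_R\in Y(R)$ and $K_R=K(W_R)$.
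\end{proof}

\end{document}
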